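\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\rk}{{\operatorname{rk}}}
\renewcommand{\k}{{\mathbf{k}}}

\title{Schmidt rank of quartics via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a field $\k$ in which $2$ is invertible. We give a short proof of the theorem of Kazhdan and Polishchuk
that a quartic over $\k$ having Schmidt rank $r$ over $\ov{\k}$ has Schmidt rank over $\k$ bounded by a function of $r$.
The proof does not need $\k$ to be perfect, and it leads to a bound $O_d(r^{d-1})$ for forms of any degree $d$ invertible in the ground field.
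\end{abstract}

\maketitle

\section{Introduction}

For a form $f\in\k[x_1,\ldots,x_n]$ of degree $d\ge 2$, the {\it Schmidt rank}, or {\it strength}, $\rk^S_{\k}(f)$ is the least number of
terms in an expression $f=g_1h_1+\ldots+g_rh_r$, where $g_i$ and $h_i$ are forms over $\k$ of positive degree.

This number can drop when $\k$ is replaced by its algebraic closure $\ov{\k}$, and a conjecture originating in \cite{AKZ} predicts
that it drops by at most a factor depending on $d$. For quartics over a perfect field of characteristic $\neq 2$,
Kazhdan and Polishchuk \cite[Thm.\ A]{KP} bounded $\rk^S_{\k}(f)$ by a function of $\rk^S_{\ov{\k}}(f)$.
Our purpose is to give an elementary proof of their theorem, in which perfectness plays no role.

\medskip

\noindent
{\bf Theorem A}. {\it Let $\k$ be any field of characteristic $\neq 2$, let $f$ be a quartic form over $\k$, and put $r=\rk^S_{\ov{\k}}(f)$. Then
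$$\rk^S_{\k}(f)<\binom{2r^2+7r+6}{3}.$$}

\medskip

The argument works in every degree, and one more observation improves the bound.

\medskip

\noindent
{\bf Theorem B}. {\it Let $f$ be a form of degree $d\ge 2$ over a field $\k$ in which $d$ is invertible, and put $r=\rk^S_{\ov{\k}}(f)$. Then
$$\rk^S_{\k}(f)<\binom{4r+2d-2}{d-1}.$$
If $\k$ is infinite, then $\rk^S_{\k}(f)<\binom{2r+d}{d-1}$.}

\medskip

The proof in \cite{KP} combines a uniqueness theorem for sums of products of quadrics with Galois cohomology, a theorem on almost
invariant operators, and descent for the slice rank. It also controls how many of the factors are quadrics (see \cite[Thm.\ B]{KP}), which we do not attempt.
A non-explicit bound in all degrees, for a class of fields containing the perfect ones, was derived in \cite[Thm.\ 1.3]{BDS} from the geometry of polynomial representations.
More is known in characteristic $0$ or $>d$, where $f$ can be replaced by its polarization.
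There polynomial bounds were found in \cite{LZ} for certain fields and in \cite{BDLZ} for all fields; the latter are $O_d(r^{d-1})$, with an extra factor $\log r$ if $\k$ is finite.
For many such fields, including the perfect ones, the results of \cite{BL}, \cite{CY1}, \cite{CY2} give linear bounds, which are stronger than ours.
This restriction on the characteristic excludes quartics in characteristic $3$, which are part of the theorem of \cite{KP}.

Our proof uses a decomposition of $f$ over $\ov{\k}$ only to see that the gradient of $f$ vanishes in codimension $c\le 2r$.
If we expand the gradient in $c$ suitable variables, this vanishing says that its constant term is a linear combination of its other coefficients,
over a large field. Cramer's rule turns this into a polynomial identity over $\k$. A single coefficient of that identity places all the partial derivatives of $f$ in an ideal
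with few generators, and Euler's formula places $f$ in the same ideal. The same steps apply to finite and infinite fields, and the only outside input is
basic dimension theory.

Bounding the rank by the codimension of the singular locus is an idea of Schmidt \cite{S}. The closest predecessor of our argument is
\cite[Thm.\ 1.3]{KLP}, which gives $\rk^S_{\k}(f)\le (d-1)c$ for algebraically closed $\k$ in which $d$ is invertible;
the reduction to the partial derivatives by Euler's formula is taken from this circle of ideas (see also \cite{AH}).
Inverting a minor and then recovering polynomials by taking coefficients is a device used for tensors in \cite{CM} and \cite{MZ},
and decompositions are also read off from a polynomial identity in \cite{BDE} and \cite{BDLZ}.
The point of the present proof is that these devices can be applied directly to the gradient, without looking for a rational point on the singular locus.

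\section{Preliminaries}

In this section $\k$ is an arbitrary field, and $P$ is a column vector whose entries $p_1,\ldots,p_N\in\k[x]=\k[x_1,\ldots,x_n]$ are forms of
the same degree $e\ge 1$. We regard $0$ as a form of every degree. When the variables are divided into two groups, $x=(y,z)$, we write
$$P=\sum_{|\al|\le e} y^\al P_\al(z),$$
so that the entries of the vector $P_\al$ are forms of degree $e-|\al|$ in $\k[z]$.

\subsection{A relation between the coefficients}

\begin{lemma}\label{relation-lem}
Let $c$ be the codimension of the zero locus of $P$ in $\ov{\k}^n$. Then there exist a division $x=(y,z)$ with $y=(y_1,\ldots,y_c)$,
an integer $0\le\de\le\binom{c+e}{e-1}$, and forms $\De_\al\in\k[z]$ of degree $\de+|\al|$, such that $\De_0\neq 0$ and
\begin{equation}\label{relation-eq}
\sum_{|\al|\le e}\De_\al P_\al=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the function field of an irreducible component of codimension $c$ of the zero locus. It has transcendence degree $n-c$ over $\ov{\k}$ and is generated
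by the images of the $x_i$. So we can choose $n-c$ of the variables whose images are algebraically independent. Call them $z$, and call the others $y$.
Then $\k[z]$ embeds in $K$, and the image $\eta\in K^c$ of $y$ satisfies $\sum_\al\eta^\al P_\al=0$ in $K^N$.
Thus $P_0$ belongs to the $K$-span of the vectors $P_\al$ with $\al\neq 0$.

Among the latter vectors choose a basis $P_{\al_1},\ldots,P_{\al_s}$ of this span. Let $\De_0$ be a nonzero $s\times s$ minor of the matrix with these columns
($\De_0=1$ if $s=0$). Let $-\De_{\al_j}$ be the same minor with the column $P_{\al_j}$ replaced by $P_0$, and put $\De_\al=0$ for all other $\al$.
By Cramer's rule, the coordinates of $P_0$ in our basis are $-\De_{\al_j}/\De_0$, which is \eqref{relation-eq}.

All these minors lie in $\k[z]$. Adding up the degrees of the columns, we see that $\De_0$ is a form of degree $\de=\sum_j(e-|\al_j|)$, and that $\De_{\al_j}$ is a form of degree $\de+|\al_j|$.
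Finally,
$$\de\le\sum_{|\al|\le e}(e-|\al|)=\binom{c+e}{e-1},$$
since both sides of the last equality count the monomials of degree $\le e-1$ in $c+1$ variables.
\end{proof}

\subsection{From the relation to an ideal with few generators}

\begin{lemma}\label{ideal-lem}
Assume that \eqref{relation-eq} holds, where $y=(y_1,\ldots,y_c)$ and $\De_\al\in\k[z]$ is a form of degree $\de+|\al|$.
Assume also that $\De_0$ contains a monomial involving at most $\ell$ variables.
Then $p_1,\ldots,p_N$ lie in an ideal of $\k[x]$ generated by fewer than $\binom{c+\ell+e}{e}$ forms of degrees between $1$ and $e$.
\end{lemma}

\begin{proof}
Write $z=(w,t)$, where $w$ consists of the variables occurring in the given monomial. This monomial is then $w^\beta$ with $|\beta|=\de$.
After scaling \eqref{relation-eq}, we can assume that its coefficient in $\De_0$ is $1$. Expand $P$ further as
$$P=\sum_{|\al|+|\ga|\le e}y^\al w^\ga P_{\al,\ga}(t),$$
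and let $a_{\al,\ga}\in\k[t]$ be the coefficient of $w^{\beta-\ga}$ in $\De_\al$ (zero if $\beta-\ga$ has a negative entry).
Then $a_{0,0}=1$, and $a_{\al,\ga}$ is a form of degree
$$(\de+|\al|)-(\de-|\ga|)=|\al|+|\ga|.$$
Taking the coefficient of $w^\beta$ in \eqref{relation-eq}, we get $\sum_{\al,\ga}a_{\al,\ga}P_{\al,\ga}=0$.
When we subtract this from the expansion of $P$, the term $P_{0,0}$ cancels, leaving
$$P=\sum_{1\le|\al|+|\ga|\le e}\bigl(y^\al w^\ga-a_{\al,\ga}\bigr)P_{\al,\ga}.$$
Hence the forms $y^\al w^\ga-a_{\al,\ga}$ generate an ideal containing all the $p_i$. They are indexed by the nonconstant monomials of degree $\le e$ in
at most $c+\ell$ variables, so their number is less than $\binom{c+\ell+e}{e}$.
\end{proof}

\section{Schmidt rank for quartics and for forms of any degree}

Let $f$ be a form of degree $d\ge 2$, with $d$ invertible in $\k$, and let $r=\rk^S_{\ov{\k}}(f)$. We take for $P$ the gradient of $f$,
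so that $p_i=\partial f/\partial x_i$ and $e=d-1$.

If $f=\sum_{i=1}^r g_ih_i$ over $\ov{\k}$, then by the Leibniz rule $P$ vanishes on the common zero set of the $2r$ forms $g_i,h_i$.
This set contains the origin, so it has codimension $\le 2r$ by Krull's height theorem. Therefore Lemma \ref{relation-lem} applies with
\begin{equation}\label{codim-eq}
c\le 2r.
\end{equation}
By Euler's formula $f=d^{-1}\sum_i x_ip_i$, the ideal provided by Lemma \ref{ideal-lem} contains $f$. Its generators are forms over $\k$ of degrees between $1$ and $d-1$.
Hence
\begin{equation}\label{rank-eq}
\rk^S_{\k}(f)<\binom{c+\ell+d-1}{d-1}
\end{equation}
whenever $\De_0$ contains a monomial involving at most $\ell$ variables.

\subsection{Proof of Theorem A}

Here $d=4$, which is invertible in $\k$. The form $\De_0$ is nonzero of degree $\de$, and any of its monomials involves at most $\de$ variables. So we can take $\ell=\de$.
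By Lemma \ref{relation-lem} and \eqref{codim-eq},
$$c+\ell\le 2r+\binom{2r+3}{2}=2r^2+7r+3,$$
and \eqref{rank-eq} gives the assertion. \qed

\subsection{Proof of Theorem B}

To make $\ell$ smaller, we use the following standard fact.

\begin{lemma}\label{monomial-lem}
Let $\De\in\k[z_1,\ldots,z_m]$ be a nonzero form of degree $\de$. After a $\k$-linear change of variables, $\De$ contains a monomial involving at most $\ell$ variables,
where $2^\ell-1\le\de$, and where $\ell\le 1$ if $\k$ is infinite.
\end{lemma}

\begin{proof}
Let $W\subset\k^m$ be a subspace of the smallest dimension $\ell$ such that $\De|_W$ is nonzero as a polynomial.
In coordinates $(w,t)$ in which $W$ is given by $t=0$, the form $\De$ contains a monomial in $w_1,\ldots,w_\ell$ alone.
By minimality, $\De|_W$ restricts to the zero polynomial on every hyperplane of $W$, so it is divisible by every nonzero linear form on $W$.
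Thus there are at most $\de$ such linear forms up to proportionality. On the other hand, there are at least $2^\ell-1$ of them, and infinitely many
if $\k$ is infinite and $\ell\ge 2$.
\end{proof}

We apply this to $\De_0$. A $\k$-linear change of the variables $z$ preserves \eqref{relation-eq} and the degrees of the $\De_\al$, and it does not affect the conclusion of Lemma \ref{ideal-lem}.
So \eqref{rank-eq} holds with $\ell$ as in Lemma \ref{monomial-lem}. Since
$$2^\ell-1\le\de\le\binom{c+d-1}{d-2}<2^{c+d-1},$$
we have $\ell\le c+d-1$, and $\ell\le 1$ if $\k$ is infinite. This gives
$$\rk^S_{\k}(f)<\binom{2c+2d-2}{d-1},\quad\text{and}\quad \rk^S_{\k}(f)<\binom{c+d}{d-1}\ \text{ if $\k$ is infinite}.$$
Theorem B now follows from \eqref{codim-eq}. \qed

\begin{remark}
For general fields the assumption that $d$ is invertible cannot be dropped, as observed in \cite[Ex.\ 3.4]{BDS2}.
Indeed, let $p$ be a prime dividing $d$, let $\k=\mathbb{F}_p(u_1,\ldots,u_n)$, and let $f=\sum_j u_jx_j^d$.
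Over $\ov{\k}$ the form $f$ is a $p$th power, so it has Schmidt rank $1$. But if $f=\sum_{i=1}^s g_ih_i$ over $\k$, then applying
$\partial/\partial u_j$ shows that every $x_j^d$ lies in $(g_1,h_1,\ldots,g_s,h_s)$, and hence $2s\ge n$.
\end{remark}

\begin{thebibliography}{BDLZ}

\bibitem[AKZ]{AKZ} K.~Adiprasito, D.~Kazhdan, T.~Ziegler, {\it On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem[AH]{AH} T.~Ananyan, M.~Hochster, {\it Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem[BL]{BL} B.~Baily, A.~Lampert, {\it Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem[BDE]{BDE} A.~Bik, J.~Draisma, R.~H.~Eggermont, {\it Polynomials and tensors of bounded strength}, arXiv:1805.01816.

\bibitem[BDLZ]{BDLZ} A.~Bik, J.~Draisma, A.~Lampert, T.~Ziegler, {\it Strength and partition rank under limits and field extensions}, arXiv:2502.10007.

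\bibitem[BDS1]{BDS} A.~Bik, J.~Draisma, A.~Snowden, {\it The geometry of polynomial representations in positive characteristic}, arXiv:2406.07415.

\bibitem[BDS2]{BDS2} A.~Bik, J.~Draisma, A.~Snowden, {\it Two improvements in Brauer's theorem on forms}, arXiv:2401.02067.

\bibitem[CY1]{CY1} Q.~Chen, K.~Ye, {\it Geometry of multilinear varieties over infinite fields and its applications}, arXiv:2605.04859.

\bibitem[CY2]{CY2} Q.~Chen, K.~Ye, {\it Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem[CM]{CM} A.~Cohen, G.~Moshkovitz, {\it Partition and analytic rank are equivalent over large fields}, arXiv:2102.10509.

\bibitem[KLP]{KLP} D.~Kazhdan, A.~Lampert, A.~Polishchuk, {\it Schmidt rank and singularities}, Ukrainian Math. J. 75 (2024), 1420--1442.

\bibitem[KP]{KP} D.~Kazhdan, A.~Polishchuk, {\it Schmidt rank of quartics over perfect fields}, arXiv:2110.10244.

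\bibitem[LZ]{LZ} A.~Lampert, T.~Ziegler, {\it On rank in algebraic closure}, arXiv:2205.05329.

\bibitem[MZ]{MZ} G.~Moshkovitz, D.~G.~Zhu, {\it Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\bibitem[S]{S} W.~M.~Schmidt, {\it The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

\end{thebibliography}

\end{document}
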